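\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Bal}{\mathrm{Dom}_{\mathrm{bal}}}
\newcommand{\prd}{\mathit{prod}}
\newcommand{\cns}{\mathit{cons}}
\newcommand{\pay}{\mathit{pay}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\cash}{\mathsf{cash}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}

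\title{Pareto Analysis of Infinite Runs\\ of Multi-Priced Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-priced timed automata (MPTA) equip timed automata with observers that accumulate costs and rewards. We study infinite runs subject to lower bounds on several long-run reward-to-cost ratios. Scoones, Shirmohammadi, and Worrell asked whether the resulting Pareto curve can be approximated, as it can for finite runs. We show that it cannot, even for one fixed timed automaton with a fixed number of objectives, and even if all rates are non-negative. On the other hand, if the costs grow linearly with time, as for mean-payoff objectives, then the Pareto curve is semialgebraic and can be computed exactly, and the associated decision problem is PSPACE-complete. The same holds, with no growth assumption, for monotone rewards that share one cost. The negative result is proved by simulating counter machines in a model of production with drifting exchange rates. The positive results follow from a description of all asymptotic directions of the observer vector of an MPTA.
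\end{abstract}

\section{Introduction}

\emph{Multi-Priced Timed Automata} (MPTA)~\cite{BBL08,FSSW22,LR08} model real-time systems whose performance is judged by several criteria at once. An MPTA is a timed automaton~\cite{AD94} together with real variables, called \emph{observers}, that evolve at a constant rate in each location and are never tested. Observers record quantities such as the fuel used or the work done. The basic task is to determine which trade-offs among these quantities are possible, that is, to compute a Pareto curve.

For finite runs the boundary of decidability is known. Fr\"anzle, Shirmohammadi, Swaminathan, and Worrell~\cite{FSSW22} proved that reachability under upper bounds on costs and lower bounds on rewards is undecidable, but that the Pareto curve can be approximated to any precision when all rates are non-negative. Scoones, Shirmohammadi, and Worrell~\cite{SSW24} extended approximability to rates of both signs.

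Many systems are not meant to terminate, and for these the natural criterion is the long-run ratio of a reward to a cost. Bouyer, Brinksma, and Larsen~\cite{BBL08} showed how to optimise a single ratio using the corner-point abstraction, assuming that the clocks are bounded and that the denominator satisfies a strong divergence condition. The conclusion of~\cite{SSW24} raises the question of whether approximate Pareto analysis is feasible for several ratios.

This paper answers that question. Our first main result (Theorem~\ref{thm:undec}) is that approximation is impossible in general. There is a fixed timed automaton with twelve clocks for which, given non-negative rates for a fixed number of objectives, the Pareto curve cannot be approximated within a prescribed constant factor. Approximation also fails when all ratios have the same denominator, if the rewards have rates of both signs.

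Our second main result (Theorems~\ref{thm:balanced} and~\ref{thm:common}) is that in the standard settings no approximation is needed. The set of achievable thresholds is effectively semialgebraic, and membership in it is PSPACE-complete, in each of two cases. In the first case the rewards are arbitrary and the costs grow linearly with time. This covers conjunctions of mean-payoff objectives, whose finite-run counterpart is undecidable. In the second case there is one cost, with no restriction on its rate of growth, and each reward has rates of one sign. Already for a single ratio this removes the boundedness and strong divergence hypotheses of~\cite{BBL08}. By Theorem~\ref{thm:undec}, neither of the two restrictions in the second case can be dropped. The positive results allow strict guards and B\"uchi acceptance.

The obstacle to proving inapproximability is that ratio objectives forgive a great deal. They ignore bounded errors, they allow different behaviours to be averaged, and in the gap version they allow a constant relative error at every step. We work with a model of production in the style of von Neumann~\cite{vN45}, in which exchange rates depend on parameters that can only decrease. Counters are stored in the logarithms of these parameters. An incorrect simulation then destroys a large proportion of the wealth held, and a system of prices shows that no combination of such simulations is sustainable.

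For the positive results we view a run as an average of integer-time runs~\cite{HMP92} and, following~\cite{FSSW22}, use Carath\'eodory's Theorem to keep only a few of them. The new difficulty is that along an infinite run the coefficients of the average can tend to zero, while the components with vanishing coefficients account for all the growth of the observers. We give finite certificates that capture this effect, and thereby describe every direction in which the observer vector can tend to infinity.

Multiple mean-payoff objectives on finite graphs lead to finite unions of polyhedra~\cite{ADMW09,CDEHR10}; from that literature we borrow the device of cycling through blocks of increasing length. For timed automata, the long-run proportion of time spent in a set of locations has been analysed for one clock~\cite{BBBS11}, and for several clocks under a forgetfulness assumption that excludes convergence between clocks~\cite{Sta12}. Our analysis of such convergence uses relations similar to Puri's orbit graphs~\cite{Pur00}. It is undecidable whether an observer can be kept above a given bound along an infinite run~\cite{BLM14}, but that result depends on the exact bound, to which ratios are insensitive. Finally, penalising errors in the simulation of a counter machine is a familiar idea for weighted timed games~\cite{BJM15}, whose values are inapproximable~\cite{GO24}. There an opponent imposes the penalties, whereas our setting has a single player.

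\section{Automata and Decision Problems}

\subsection{Multi-Priced Timed Automata}

A \emph{guard} over a finite set $\X$ of clocks is a conjunction of inequalities $x\sim k$, with $x\in\X$, $k\in\N$, and ${\sim}\in\{<,\le,\ge,>\}$. An \emph{MPTA} is a tuple $\A=\langle L,\ell_0,\X,\Y,E,F,R\rangle$. Here $L$, $\X$, and $\Y$ are finite sets of locations, clocks, and observers, and $\ell_0\in L$ is initial. Each edge in the finite set $E$ has a source, a guard, a set of clocks to reset, and a target. The edges in $F\subseteq E$ are \emph{accepting}, and $R:L\to\Z^\Y$ gives the \emph{rates}. Numbers are written in binary. An observer is \emph{non-negative} if all its rates are, and \emph{monotone} if it or its negation is non-negative.

All runs in this paper are infinite. A \emph{run} consists of a path
$\ell_0\xrightarrow{e_1}\ell_1\xrightarrow{e_2}\cdots$
and time stamps $0=t_0\le t_1\le\cdots$ such that every guard holds when its edge is taken. The value of clock $x$ when $e_n$ is taken is $t_n-t_j$, where $j<n$ is the index of the last edge that reset $x$, or $0$ if there is none. The run is \emph{accepting} if $e_n\in F$ infinitely often. Its \emph{value} after $n$ steps is
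\[ \val_n:=\sum_{j<n}(t_{j+1}-t_j)R(\ell_j)\in\R^\Y , \]
and we write $y(n)$ for the $y$-component of $\val_n$.

\subsection{The Ratio Domination Problem}

We assume that $\A$ comes with \emph{objectives} $(r_1,c_1),\ldots,(r_d,c_d)$. Each \emph{reward} $r_i$ is an observer and each \emph{cost} $c_i$ is a non-negative observer. A run is \emph{admissible} if it is accepting and $c_i(n)\to\infty$ for all $i$; in particular time diverges along it. The \emph{ratios} of such a run are
\[ \liminf_{n\to\infty}\frac{r_i(n)}{c_i(n)} \qquad (i=1,\ldots,d). \]
If $c_i$ has rate one everywhere then the $i$-th ratio is a \emph{mean payoff}. Let $\Dom(\A)$ be the set of $\gamma\in\R^d$ such that some admissible run has $i$-th ratio at least $\gamma_i$ for all $i$. The \emph{Pareto curve} is the upper boundary of this set.

The \emph{Ratio Domination Problem} asks whether a given rational vector $\gamma$ lies in $\Dom(\A)$. Its \emph{gap version}, modelled on~\cite{FSSW22,SSW24}, also takes a rational $\varepsilon>0$. An algorithm for it must accept if $\gamma+\varepsilon\boldsymbol 1\in\Dom(\A)$, must reject if $\gamma\notin\Dom(\A)$, and may do either otherwise.

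\begin{example}\label{ex:curve}
Let one clock be reset at every integer time, dividing a run into periods. Let a second clock be reset at a freely chosen time $a\in[0,1]$, and afterwards whenever it reaches $1$. In each later period the automaton chooses between earning $r_1$ at rate one before the reset of the second clock and earning $r_2$ at rate one after it. Making the first choice with frequency $s$ gives mean payoffs $(sa,(1-s)(1-a))$. By the Cauchy--Schwarz inequality, the undominated vectors form the curve $\sqrt{\gamma_1}+\sqrt{\gamma_2}=1$. Thus $\Dom(\A)$ is neither convex nor a finite union of polyhedra. A run with integer time stamps earns only one of the two rewards.
\end{example}

\section{Exchange Systems and Inapproximability}\label{sec:undec}

\subsection{Exchange Systems}

An \emph{exchange system} has a finite set $\Gamma$ of \emph{goods}, a finite set of \emph{parameters}, some of which are \emph{frozen}, and a finite set of \emph{trades}, one of which is the \emph{payout}. A trade specifies an amount consumed and an amount produced of each good. Each amount is a natural number or a natural multiple of a parameter.

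A \emph{schedule} is an infinite sequence of steps, each consisting of a trade and a valuation of the parameters in $[0,1]$. No parameter may increase from one step to the next, and frozen parameters must be constant. We write $\prd_g(t)$ and $\cns_g(t)$ for the total amounts of good $g$ produced and consumed in the first $t$ steps, and $\pay(t)$ for the number of payouts among these steps.

To implement an exchange system we store parameters as offsets between clocks, as in~\cite{FSSW22,HKPV98}.

\begin{proposition}\label{prop:implement}
Given an exchange system with $n$ parameters, one can construct an MPTA with $n+1$ clocks, non-strict guards, all edges accepting, and non-negative observers $\prd_g$, $\cns_g$ $(g\in\Gamma)$, and $\pay$, with the following property. Every run determines a schedule, every schedule arises in this way, and the observers at time $t+1$ equal the corresponding totals after $t$ steps. Apart from its rates, the MPTA does not depend on the amounts in the trades.
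\end{proposition}
\begin{proof}
Let $J_0$ be the set of parameters. Take a clock $z$ and a clock $z_j$ for each $j\in J_0$. The locations are pairs $(a,J)$, where $a$ is a trade and $J\subseteq J_0$. For $j\in J$ there is an edge from $(a,J)$ to $(a,J\setminus\{j\})$ that resets $z_j$. Its guard is $z_j=1$ if $j$ is frozen and $z_j\le 1$ otherwise. From $(a,\emptyset)$ there is an edge to every $(a',J_0)$, with guard $z=1$, that resets $z$. The run starts in one further copy of this structure, which is traversed once, has all rates zero, and has no guards on the clocks $z_j$.

A run thus consists of periods of length one. In each period $z_j$ is reset exactly once, at some offset $o_j\in[0,1]$, which we take as the value of parameter $j$. If $o_j$ and $o_j'$ are successive offsets then $z_j$ has value $1-o_j+o_j'$ at the second reset. Hence the guards say exactly that $o_j'\le o_j$, with equality if $j$ is frozen. Finally, an observer gains $k$ in a period for trade $a$ if it has rate $k$ in all locations $(a,J)$. It gains $ko_j$ if it has rate $k$ when $j\in J$ and rate $0$ otherwise.
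\end{proof}

\subsection{Programs with Penalties}

A \emph{program} is a finite directed graph with distinguished nodes $\start$ and $\stp$. It acts on real variables $\bx=(x_1,\ldots,x_5)$ and depends on a real constant $\sigma\ge0$, the \emph{scale}. Each edge is labelled by a \emph{guess} $x_i:={?}$ or by a \emph{test} $f(\bx)\le0$, where
\[ f(\bx)=a_1x_1+\cdots+a_5x_5+D . \]
Here $a_i\in\{-1,0,1\}$, at most two of the $a_i$ are non-zero, and $D\in\{\sigma,-\sigma\}\cup\Z$. An \emph{execution} is a finite sequence of moves between pairs $(q,\bx)$, with $q$ a node. A move does one of the following:
\begin{itemize}
\item it follows a guess $x_i:={?}$ and changes $x_i$ arbitrarily, with penalty $0$;
\item it follows a test $f\le 0$ and leaves $\bx$ unchanged, with penalty $\max(f(\bx),0)$;
\item it stays at its node and replaces $\bx$ by any $\bx'$, with penalty $\|\bx-\bx'\|_1$.
\end{itemize}
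Moves of the last kind are called \emph{slips}. The penalty of an execution is the sum of the penalties of its moves.

Fix a recursively enumerable, undecidable set $K\subseteq\{2,3,\ldots\}$.

\begin{proposition}\label{prop:program}
There is a computable family of programs $P(N,u)$, for integers $N\ge2$ and $u\ge1$, differing only in the integer constants $D$ in their tests, such that:
\begin{enumerate}
\item If $N\in K$ then there exists $h$ with the following property. For every integer $k\ge1$ and scale $\sigma=uk$, from every pair $(\start,\bx)$ some execution reaches $\stp$ in $h+12k$ moves, with no slips and no penalty.
\item If $N\notin K$ then, for every scale $\sigma$, every execution from $\start$ to $\stp$ has penalty at least $\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider nondeterministic counter machines whose instructions are increments, decrements that block at zero, and zero tests that block at non-zero values. There is such a machine with four counters, initially zero, for which the possible values of the first two counters at the final state are exactly the pairs $(2n^2,2n)$ with $n\in K$. Indeed, two counters can simulate any number of counters~\cite{Min67}. So the last two counters can be used to guess $n$, verify that $n\in K$, and increment the first two the required numbers of times. We assume that no instruction leaves the final state.

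An equation $f=0$ abbreviates the two tests $f\le0$ and $-f\le0$. For $i\le4$ let $\add(i,D)$ be the following path of six edges:
\[ x_5:={?};\qquad x_5-x_i-D=0;\qquad x_i:={?};\qquad x_i-x_5=0 . \]
The program $P(N,u)$ has three parts. It first executes $x_i:={?};\ x_i=0$ for $i=1,\ldots,4$. It then follows the control graph of the machine. An increment of counter $i$ becomes $\add(i,\sigma)$, a decrement becomes the test $\sigma-x_i\le0$ followed by $\add(i,-\sigma)$, and a zero test becomes $x_i\le0$. At the final state there is a loop
\[ \add(1,-2N^2u);\qquad \add(2,-2Nu), \]
and an exit $x_1=0;\ x_2=0$ leading to $\stp$.

For Item~1, simulate a computation with result $(2N^2,2N)$ and take the loop $k$ times.

For Item~2, fix an execution from $\start$ to $\stp$. For $i\le 4$ let $\hat x_i$ be the sum of the constants $D$ over the blocks $\add(i,D)$ completed so far. We claim that after the first part, whenever the execution is not inside an $\add$ block,
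\begin{equation}\label{eq:error}
\sum_{i\le4}|x_i-\hat x_i|\ \le\ \text{the penalty so far}.
\end{equation}
Suppose that a block $\add(i,D)$ changes $x_i$ to $x_i'$. Using superscripts for the values at its first and third tests, we have
\begin{align*}
x_i'-x_i-D={}&\bigl(x_5^{(1)}-x_i^{(1)}-D\bigr)+\bigl(x_i^{(3)}-x_5^{(3)}\bigr)\\
&+\bigl(x_i^{(1)}-x_i\bigr)+\bigl(x_5^{(3)}-x_5^{(1)}\bigr)+\bigl(x_i'-x_i^{(3)}\bigr).
\end{align*}
The first two terms are at most the penalties of these tests, and the other three are displacements caused by slips. The second and fourth tests give the symmetric lower bound. So $|x_i'-x_i-D|$ is at most the penalty of the tests in the block plus the contribution of coordinates $i$ and $5$ to the penalty of its slips. The remaining variables change only by slips. The first part of the program is treated in the same way, and~\eqref{eq:error} follows by induction.

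Suppose that the execution takes an instruction at which the machine would block, and consider the first such instruction. It either tests $x_i\le0$ when $\hat x_i\ge\sigma$, or tests $\sigma-x_i\le0$ when $\hat x_i=0$. In both cases the penalty of the test plus $|x_i-\hat x_i|$ is at least $\sigma$, and we are done by~\eqref{eq:error}.

Otherwise the execution follows a computation with result $(2n^2,2n)$, where $n\in K$ and hence $n\ne N$, and then takes the loop $k\ge 0$ times. At the exit,
$\hat x_1=2n^2\sigma-2N^2uk$ and $\hat x_2=2n\sigma-2Nuk$.
Passing the exit from a valuation $\bx$ incurs penalty at least $|x_1|+|x_2|$. By~\eqref{eq:error} the total penalty is therefore at least
\[ |\hat x_1|+|\hat x_2|\ \ge\ \Bigl|\frac{\hat x_1}{N}-\hat x_2\Bigr|
=\frac{2\sigma\, n\,|n-N|}{N}\ \ge\ \frac{2\sigma(N-1)}{N}\ \ge\ \sigma. \qedhere\]
\end{proof}

\subsection{The Reduction}

Fix a rational $\delta\in(0,1)$, an integer $\kappa\ge2/\delta$, and an integer $u$ with $2^u\ge2(2\kappa)^{96}$. We translate $P(N,u)$ into an exchange system $\mathcal E_N$. The idea is that wealth is carried along an execution. Up to a constant factor per move, a penalty $p$ divides the wealth by $2^p$, while each passage from $\stp$ back to $\start$ multiplies it by $2^\sigma$.

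There are eleven parameters: $A_i,B_i$ for $i=1,\ldots,5$, and one frozen parameter $\Lambda$. When they are positive we put
\[ x_i:=\log_2(B_i/A_i),\qquad \sigma:=-\log_2\Lambda,\qquad \pi:=\prod_{i=1}^5(A_iB_i)^2 . \]
Note that $x_i$ can be given any real value by lowering one of $A_i$ and $B_i$.

A \emph{factor} is an expression $a$ or $a^{-1}$, where $a$ is a parameter or a positive integer. The \emph{conversion} of good $g$ into good $g'$ by $a$ is the trade that consumes $\kappa$ units of $g$ and produces $a$ units of $g'$. The conversion by $a^{-1}$ consumes $\kappa a$ units of $g$ and produces one unit of $g'$. A \emph{chain} from $g_0$ to $g_r$ with factors $m_1,\ldots,m_r$ consists of fresh goods $g_1,\ldots,g_{r-1}$ and the conversions of $g_{j-1}$ into $g_j$ by $m_j$, for $j=1,\ldots,r$.

The system $\mathcal E_N$ has a good $\cash$, a good for each node of the program, and the following trades and further goods.
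\begin{enumerate}
\item There is an \emph{entry chain} from $\cash$ to $\start$, whose factors are the $21$ inverse parameters in $\Lambda^{-1}\pi^{-1}$. There is an \emph{exit chain} from $\stp$ to $\cash$, whose factors are the $20$ parameters in $\pi$.
\item For a guess $x_i:={?}$ from $q$ to $q'$ there is a chain from $q$ to $q'$ with factors
\[ A_i,\ A_i,\ B_i,\ B_i,\ A_i^{-1},\ A_i^{-1},\ B_i^{-1},\ B_i^{-1}. \]
\item For a test $f\le0$ from $q$ to $q'$, write
$2^{-f}=2^{-D}\prod_i(A_i/B_i)^{a_i}$ as a product $m_1\cdots m_r$ of $r\le5$ factors, one of which is $2^{-D}$. Take fresh goods $g_*,g_0,g_r$ and a chain from $g_0$ to $g_r$ with these factors. A \emph{split} trade consumes $\kappa$ units of $q$ and produces one unit each of $g_*$ and $g_0$. A \emph{join} trade consumes $\kappa$ units each of $g_*$ and $g_r$ and produces one unit of $q'$.
\item The payout consumes $\kappa|\Gamma|$ units of $\cash$ and produces nothing.
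\end{enumerate}
Only the amounts in the trades depend on $N$.

\begin{proposition}\label{prop:yes}
If $N\in K$ then $\mathcal E_N$ has a schedule with infinitely many payouts along which $\prd_g-\cns_g$ is bounded below for every good $g$.
\end{proposition}
\begin{proof}
Let $h$ be as in Proposition~\ref{prop:program}. By the choice of $u$ we can fix $k$ so large that $2^{uk}\ge2(2\kappa)^s$, where $s:=41+8(h+12k)$. Set $\Lambda:=2^{-uk}$ and start with all other parameters equal to $1$. Let $b$ be the largest integer occurring in a factor, and put $X:=\kappa|\Gamma|b^2(2\kappa)^s$. We show that from an initial stock of $X$ units of $\cash$ one can make infinitely many payouts without any stock becoming negative. Since a payout consumes at most $X$ units, it suffices to describe a \emph{round} that turns a stock of at least $X$ units of $\cash$ into one of at least $2X$ units, keeping all parameters positive.

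A \emph{batch} repeats one trade as often as the stocks allow. A round performs one batch for each trade, in order, along the entry chain, the edges of the execution given by Proposition~\ref{prop:program}(1), and the exit chain. This makes at most $s$ batches. Parameters change only in the middle of the chain for a guess $x_i:={?}$, where we lower $A_i$ or $B_i$ to give $x_i$ the value required by the execution.

Assign a number $y$ to each good as it is visited. It is $1$ for the initial $\cash$, it is multiplied by the factor at each conversion, and it is inherited from $q$ by the goods $g_*$, $g_0$, and $q'$ of a test. In the middle of a guess of $x_i$ the number $y$ does not involve $A_i$ or $B_i$. Hence $y=\Lambda^{-1}\pi^{-1}$ at every program node, for the current value of $\pi$, and $y=\Lambda^{-1}$ at the final $\cash$. Inspection of the chains shows that always $y\ge1/b$.

We claim that the $j$-th batch leaves at least $Xy/(2\kappa)^j$ units of each good that it produces. By induction, the stocks on which the batch draws are at least $\kappa b$, so its trade can be performed at least once. Rounding the number of repetitions down to an integer therefore loses at most a factor $2$, and the trade itself loses a factor $\kappa$. For a join we also use that the test is satisfied: since $2^{-f}\ge1$, the number assigned to $g_r$ is at least that assigned to $q'$. This proves the claim. The round thus ends with at least $X\Lambda^{-1}/(2\kappa)^s\ge2X$ units of $\cash$.
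\end{proof}

For the converse we must consider arbitrary schedules, which may hoard goods and interleave many executions. We deal with all of them by assigning prices. For fixed $\Lambda\in(0,1]$, a \emph{price function} is a map from valuations of $A_1,B_1,\ldots,A_5,B_5$ in $(0,1]$ to $[0,1]$ that is non-decreasing in every argument.

\begin{proposition}\label{prop:prices}
Let $N\notin K$ and $\Lambda\in(0,1]$. There are price functions $\Phi_g$ $(g\in\Gamma)$, with $\Phi_\cash=1$, such that for every trade and every valuation the total price of the goods produced is at most $\delta$ times that of the goods consumed.
\end{proposition}
\begin{proof}
For a node $q$ let $\psi_q(\bx)$ be the smaller of $\sigma$ and the infimum of the penalties of executions from $(q,\bx)$ to $\stp$. Because of slips, $\psi_q$ is $1$-Lipschitz for $\|\cdot\|_1$. We have $\psi_\stp=0$ and, by Proposition~\ref{prop:program}(2), $\psi_\start=\sigma$. We use the following observation.
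\begin{quote}
$(*)$ Let $\psi\ge0$ be $1$-Lipschitz, and let $\mu$ be a monomial in the $A_i,B_i$ that is divisible by $A_iB_i$ whenever $\psi$ depends on $x_i$. Then $\mu2^{-\psi}$ is a price function.
\end{quote}
Indeed, suppose that $A_i$ or $B_i$ is multiplied by $2^\Delta\ge 1$. If $\psi$ depends on $x_i$ then $\psi$ increases by at most $\Delta$, while $\mu$ is multiplied by at least $2^\Delta$. Otherwise $\psi$ is unchanged and $\mu$ does not decrease.

For a node $q$ put $\Phi_q:=\pi2^{-\psi_q}$. This is a price function by $(*)$. As $2/\kappa\le\delta$, it suffices to price the remaining goods so that
\begin{equation}\label{eq:fair}
m\,\Phi_{g'}\le\Phi_g,\qquad \Phi_{g_*}+\Phi_{g_0}\le2\Phi_q,\qquad \Phi_{q'}\le\Phi_{g_*}+\Phi_{g_r}
\end{equation}
for, respectively, each conversion of $g$ into $g'$ by $m$, each split, and each join.

\emph{Entry and exit.} Give the inner goods the prices $\Phi_{g_j}:=\Phi_{g_0}/(m_1\cdots m_j)$. These are monomials in the parameters, hence price functions. At the end of the entry chain the formula gives $\Lambda\pi=\Phi_\start$, and at the end of the exit chain it gives $1=\Phi_\cash$. So~\eqref{eq:fair} holds with equality.

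\emph{A guess of $x_i$ from $q$ to $q'$.} Let $\chi$ be the infimum of $\psi_{q'}$ over $x_i$. It is $1$-Lipschitz, does not depend on $x_i$, and satisfies $\psi_q\le\chi\le\psi_{q'}$. For $0<j<8$ put
\[ \Phi_{g_j}:=\frac{\pi\,2^{-\chi}}{m_1\cdots m_j}. \]
These are price functions by $(*)$. For $j=0$ and $j=8$ the formula gives $\pi2^{-\chi}$, and $\Phi_{q'}\le\pi2^{-\chi}\le\Phi_q$. So~\eqref{eq:fair} holds along the chain.

\emph{A test $f\le0$ from $q$ to $q'$.} Put $\Phi_{g_*}:=\Phi_{q'}\min(2^{-f},1)$ and
\[ \Phi_{g_j}:=\min\Bigl(\Phi_{q'}\,m_{j+1}\cdots m_r,\ \frac{\Phi_{q'}}{m_1\cdots m_j}\Bigr)\qquad(0\le j\le r). \]
In particular $\Phi_{g_0}=\Phi_{g_*}$. Each $A_i$ and $B_i$ has exponent $2$ in $\pi$ and occurs in at most one factor. So by $(*)$ both terms in the minimum are positive constant multiples of price functions, and the term that does not contain the factor $2^{-D}$ is itself a price function. Hence $\Phi_{g_j}$ is a price function. Along the chain we have $m_j\Phi_{g_j}=\Phi_{g_{j-1}}$. For the split, $\psi_q\le\psi_{q'}+\max(f,0)$ gives $\Phi_{g_*}=\Phi_{g_0}\le\Phi_q$. For the join,
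\[ \Phi_{g_*}+\Phi_{g_r}=\Phi_{q'}\bigl(\min(2^{-f},1)+\min(1,2^f)\bigr)\ge\Phi_{q'} . \qedhere\]
\end{proof}

\begin{proposition}\label{prop:no}
Let $N\notin K$. If $\prd_g+\pay-\delta\,\cns_g$ is bounded below along a schedule of $\mathcal E_N$ for every good $g$, then the schedule has finitely many payouts.
\end{proposition}
\begin{proof}
Choose $w$ such that $Z_g(t):=w+\prd_g(t)+\pay(t)-\delta\,\cns_g(t)\ge1$ for all $g$ and $t$. Fix $T$. We show that $\pay(T)\le w$.

Replace each parameter value $a$ by $\max(a,\eta)$, where $\eta>0$. The result is again a schedule. For sufficiently small $\eta$ it satisfies $Z_g(t)\ge0$ for all $g$ and all $t\le T$. So we may assume that all parameters are positive and apply Proposition~\ref{prop:prices}.

Write $\Phi_g(t)$ for the price of $g$ at the valuation of step $t$, with $\Phi_g(0):=1$, and put $W(t):=\sum_g\Phi_g(t)Z_g(t)$. Prices do not increase with $t$, so for $1\le t\le T$,
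\[ W(t)-W(t-1)\ \le\ \sum_g\Phi_g(t)\bigl(Z_g(t)-Z_g(t-1)\bigr). \]
If step $t$ is not a payout then the right-hand side is at most $0$ by Proposition~\ref{prop:prices}. For a payout it is at most $|\Gamma|-\delta\kappa|\Gamma|\le-|\Gamma|$. Hence $0\le W(T)\le|\Gamma|\,(w-\pay(T))$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:undec}
Let $\delta\in(0,1)$ be rational. There are a timed automaton, with twelve clocks, non-strict guards, and all edges accepting, and a number $d$, such that no algorithm performs either of the following tasks when given the rates of $d$ objectives.
\begin{enumerate}
\item For non-negative rates, distinguish the case $\boldsymbol1\in\Dom(\A)$ from the case that no admissible run has all ratios greater than $\delta$.
\item For objectives with a common cost, distinguish the case $\boldsymbol0\in\Dom(\A)$ from the case that no admissible run has all ratios greater than $-1$.
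\end{enumerate}
In particular the gap version of the Ratio Domination Problem is undecidable in both settings.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:implement} to $\mathcal E_N$. The underlying timed automaton does not depend on $N$. Take the objective $(\pay,\pay)$ together with, for each $g\in\Gamma$, the objective
\[ (\prd_g+\pay,\ \cns_g+\pay)\ \text{ for Item 1},\qquad (\prd_g-\cns_g,\ \pay)\ \text{ for Item 2}. \]
In both cases a run is admissible exactly when its schedule has infinitely many payouts.

If $N\in K$, take the schedule of Proposition~\ref{prop:yes}. Observers change by bounded amounts within a period, so $\prd_g-\cns_g$ is bounded below along the whole run. Hence all ratios are at least $1$ in Item~1 and at least $0$ in Item~2.

Conversely, suppose that an admissible run has all ratios greater than $\delta$ in Item~1, or greater than $-1$ in Item~2. In either case $\prd_g+\pay-\delta\,\cns_g$ is eventually non-negative for every $g$. By Proposition~\ref{prop:no}, $N\in K$. An algorithm for either task would therefore decide $K$.
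\end{proof}

\begin{remark}
Let only the edges that end a payout period be accepting. Then the same propositions show that it is undecidable whether an MPTA has an accepting run along which all observers are bounded below. This is the multi-dimensional energy problem with unknown initial credit and a B\"uchi condition.
\end{remark}

\section{Decidability in the Balanced Case}\label{sec:dec}

In the schedule of Proposition~\ref{prop:yes} the amounts traded grow exponentially with the number of payouts. We now show that some such disparity between observers is needed for undecidability.

Write each reward as $r_i=r_i^+-r_i^-$, where the rates of $r_i^+$ and $r_i^-$ are the positive and negative parts of the rates of $r_i$. An admissible run is \emph{balanced} if there is a constant $b$ such that
\begin{equation}\label{eq:balanced}
\sum_{j=1}^d\bigl(r_j^+(n)+r_j^-(n)+c_j(n)\bigr)\le b\,\min_i c_i(n)\qquad\text{for infinitely many }n .
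\end{equation}
Define $\Bal(\A)$ in the same way as $\Dom(\A)$, using only balanced runs.

\subsection{Preliminaries}

Until Section~\ref{sec:procedure} we assume that all observers are non-negative, and $\|\cdot\|$ denotes the $\ell_1$-norm. A run is \emph{divergent} if it is accepting and $\|\val_n\|\to\infty$. A \emph{cluster direction} of such a run is an accumulation point of the sequence $\val_n/\|\val_n\|$. If the sequence converges, we call its limit the \emph{limit direction}.

Add to every location a non-accepting self-loop with trivial guard and no resets. Inserting these loops into a divergent run preserves its cluster directions, and deleting them preserves a limit direction. We may therefore restrict attention to runs in which all delays $t_{n+1}-t_n$ are at most $1$.

Let $M$ be the largest constant in a guard. The \emph{integer graph} $G$ has node set $Q:=L\times\{0,\ldots,M+1\}^\X$ and initial node $q_{\mathrm{in}}:=(\ell_0,\boldsymbol0)$. Let $e$ be an edge from $\ell$ to $\ell'$ and let $\tau\in\{0,1\}$. There is an arc from $(\ell,\nu)$ with label $e$ and delay $\tau$ if $\nu+\tau$ satisfies the guard of $e$ with all inequalities made non-strict. Its target is $(\ell',\nu')$, where $\nu'$ is obtained from $\nu+\tau$ by performing the resets of $e$ and truncating values at $M+1$. Its \emph{weight} is $\tau R(\ell)$. The arc \emph{witnesses} those strict inequalities of the guard that $\nu+\tau$ satisfies strictly. A set of arcs with the same label is \emph{complete} if every strict inequality of the guard is witnessed by one of them.

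The next proposition is a form of digitisation~\cite{HMP92}; see also~\cite{FSSW22}.

\begin{proposition}\label{prop:digit}
\begin{enumerate}
\item Let $\rho$ be a run with delays at most $1$. For $\theta\in[0,1)$, the edges of $\rho$ and the time stamps $\lfloor t_n+\theta\rfloor$ define a path $\rho^\theta$ in $G$ from $q_{\mathrm{in}}$. The weight of its first $n$ arcs, averaged over $\theta$, is $\val_n$. The set of $n$-th arcs of the paths $\rho^\theta$ is complete. The node reached after $n$ arcs takes at most $|\X|+2$ values, each for a set of $\theta$ of positive measure.
\item Take countably many infinite paths in $G$ from $q_{\mathrm{in}}$, with the same labels and with positive coefficients that sum to $1$. If their $n$-th arcs form a complete set for every $n$, then there is a run with these edges for which $\val_n$ is the corresponding convex combination of the weights of the first $n$ arcs.
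\end{enumerate}
\end{proposition}
\begin{proof}
For a fixed sequence of edges, clock values and $\val_n$ are linear in the time stamps. Truncation at $M+1$ does not affect any comparison in a guard.

For Item~1, we have $\int_0^1\lfloor t+\theta\rfloor\,d\theta=t$, and $\lfloor t_n+\theta\rfloor-\lfloor t_j+\theta\rfloor$ is the floor or the ceiling of $t_n-t_j$. So delays become $0$ or $1$, non-strict inequalities are preserved, and averaging recovers $\rho$. A strict inequality cannot be tight for every $\theta$, as it would then be tight in $\rho$. The node after $n$ arcs is determined by at most $|\X|+1$ of the functions $\theta\mapsto\lfloor t_j+\theta\rfloor$. Each of these is right-continuous and has at most one jump in $[0,1)$.

For Item~2, take the convex combination of the time stamps. Every inequality in a guard holds non-strictly on each path. Every strict inequality holds strictly on a path with positive coefficient.
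\end{proof}

Put $m:=|\Y|+(|\X|+3)^2$. We define a finite graph $H$ that follows $m$ paths of $G$ at once, as does the simplex automaton of~\cite{FSSW22}, together with a set of nodes that contains them. A node of $H$ is a pair $(S,\bp)$, where $S\subseteq Q$, $|S|\le|\X|+2$, and $\bp\in S^m$. The initial node is the one with $S=\{q_{\mathrm{in}}\}$. An arc from $(S,\bp)$ to $(S',\bp')$ with label $e$ consists of:
\begin{itemize}
\item a complete set $T$ of $e$-labelled arcs of $G$, whose set of sources is $S$ and whose set of targets is $S'$;
\item for each $l\in\{1,\ldots,m\}$, an arc in $T$ from $p_l$ to $p_l'$.
\end{itemize}
A path $z$ in $H$ thus contains $m$ distinguished paths of $G$, its \emph{tracks}. We write $w_l(z)$ for the weight of the $l$-th track, and $w_\alpha(z):=\sum_l\alpha_lw_l(z)$ for $\alpha\in\R^m$.

\subsection{Schemes and Limit Directions}

A \emph{scheme} consists of two nodes $(S,\bp)$ and $(S,\bq)$ of $H$ and a probability vector $\alpha\in\R^m$, subject to the following conditions. An index $l$ is called \emph{heavy} if $\alpha_l>0$.
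\begin{enumerate}
\item[(S1)] The node $(S,\bp)$ is reachable from the initial node, and some path from $(S,\bp)$ to $(S,\bq)$ has an accepting edge among its labels.
\item[(S2)] For each heavy $l$ there is an index $l'$ with $(p_{l'},q_{l'})=(q_l,p_l)$.
\item[(S3)] For each $s\in S$ there are an index $l'$ and a heavy index $l$ with $(p_{l'},q_{l'})=(s,p_l)$.
\end{enumerate}
Condition (S2) says that heavy tracks can return to where they began, and (S3) says that a heavy track can be joined from anywhere in $S$.

A closed path in $H$ is a \emph{relevant cycle} if its length is at most the number of nodes of $H$ and it is based at a node on some path from $(S,\bp)$ to $(S,\bq)$. The scheme has \emph{generators} of two kinds:
\begin{enumerate}
\item the vector $w_\alpha(z)$, for each relevant cycle $z$;
\item the vectors $w_1(z),\ldots,w_m(z)$, for each relevant cycle $z$ with $w_\alpha(z)=\boldsymbol0$.
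\end{enumerate}
The second kind accounts for tracks with vanishing coefficients. The \emph{cone} of the scheme is the set of non-negative linear combinations of its generators. It is finitely generated and hence closed.

\begin{proposition}\label{prop:necessary}
Every cluster direction of a divergent run lies in the cone of some scheme.
\end{proposition}
\begin{proof}
Let $v$ be a cluster direction of $\rho$. Let $T_n$ be the set of $n$-th arcs of the paths $\rho^\theta$. Let $\mu_n$ be the distribution, for uniform $\theta$, of the node reached after $n$ arcs.

By compactness and Ramsey's Theorem there are positions $n_1<n_2<\cdots$, separated by accepting edges, with the following properties. All $\mu_{n_i}$ have the same support $S$, and they converge to a distribution $\mu$. Moreover, the set of pairs $(s,s')\in S^2$ that are joined by a path with successive arcs in $T_{n_i+1},\ldots,T_{n_j}$ is the same relation $\leadsto$ for all $i<j$. This relation is transitive. Every $s\in S$ is related to some node in the support of $\mu$, because $\mu_{n_1}(s)>0$ while the mass of $\mu_{n_j}$ outside the support of $\mu$ tends to $0$.

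For each $i$ choose $k_i>n_i$ such that $\|\val_{k_i}\|\ge i\,(1+\|\val_{n_i}\|)$ and $\val_{k_i}/\|\val_{k_i}\|\to v$. Choose also $j=j(i)$ with $n_j\ge k_i$. Consider the finitely many segments of the paths $\rho^\theta$ between positions $n_i$ and $n_j$. To each segment associate a vector in $\R^{|\Y|+2|S|}$, consisting of its weight between $n_i$ and $k_i$ and the indicator vectors of its first and last nodes. The average of these vectors over $\theta$ is
\[ (\val_{k_i}-\val_{n_i},\ \mu_{n_i},\ \mu_{n_j}). \]
By Carath\'eodory's Theorem this is a convex combination of the vectors of at most $|\Y|+2|S|+1$ segments. For each pair $s\leadsto s'$ add, with coefficient zero, a path through $T_{n_i+1},\ldots,T_{n_j}$ that joins $s$ to $s'$. Pad with repetitions, also with coefficient zero, to obtain $m$ paths with coefficient vector $\alpha^{(i)}$.

Together with the sets $T_n$, these paths form a path in $H$ from some $(S,\bp)$ to some $(S,\bq)$. Passing to a subsequence of the indices $i$, we may assume that $\bp$ and $\bq$ do not depend on $i$ and that $\alpha^{(i)}$ converges to some $\alpha$.

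We check that this is a scheme. Every $p_l$ is the node of some $\rho^\theta$ at position $n_i$, and there is an accepting edge between $n_i$ and $n_j$, so (S1) holds. The pairs $(p_l,q_l)$ are exactly the pairs in $\leadsto$. For each $s\in S$ we obtain in the limit
\[ \sum_{l:\,p_l=s}\alpha_l=\mu(s)=\sum_{l:\,q_l=s}\alpha_l . \]
Thus the support of $\mu$ is $\{p_l: l\text{ heavy}\}$, which gives (S3). The equations also say that $\alpha$ is a circulation on the graph of $\leadsto$. Every pair $(p_l,q_l)$ with $l$ heavy therefore lies on a cycle of this graph. By transitivity $q_l\leadsto p_l$, which gives (S2).

Finally, decompose the part of the $i$-th path in $H$ between positions $n_i$ and $k_i$ into simple cycles and a simple path. The cycles are relevant, so
\begin{equation}\label{eq:decompose}
\val_{k_i}-\val_{n_i}=\sum_{z\text{ relevant}}a_{i,z}\,w_{\alpha^{(i)}}(z)+O(1)
\end{equation}
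for some $a_{i,z}\in\N$. If $w_\alpha(z)=\boldsymbol0$ then the term for $z$ is a non-negative combination of generators of the second kind. If $w_\alpha(z)\ne\boldsymbol0$ then replacing $\alpha^{(i)}$ by $\alpha$ changes the term by $o(1)$ times its norm. All terms are non-negative, so their norms add, and the total change is $o(\|\val_{k_i}\|)$. Dividing~\eqref{eq:decompose} by $\|\val_{k_i}\|$ shows that $v$ is a limit of points of the cone, and hence lies in it.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Every vector $v$ of norm one in the cone of a scheme is the limit direction of a divergent run.
\end{proposition}
\begin{proof}
Write $v=\beta_1g_1+\cdots+\beta_sg_s$, with $\beta_k>0$ and with $g_k$ a non-zero generator arising from the relevant cycle $z_k$. Extend $\beta_k,g_k,z_k$ periodically to all $k\ge1$.

By (S1), fix a path $\Pi_0$ from the initial node to $(S,\bp)$ and a path $\Omega$ from $(S,\bp)$ to $(S,\bq)$ with an accepting edge. For each of the finitely many cycles $z_k$, fix a path from $(S,\bp)$ to $(S,\bq)$ through its base. Let $\Pi_k$ be this path with $M_k$ copies of $z_k$ inserted, where $M_k$ is chosen below. Consider the sequence
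\[ \Pi_0\ \ \Pi_1\,\Omega\ \ \Pi_2\,\Omega\ \ \Pi_3\,\Omega\ \cdots, \]
and call $\Pi_k\Omega$ the $k$-th \emph{phase}. Let $T_1,T_2,\ldots$ be the sets of arcs along this sequence. Every piece ends with the set $S$ and the next one begins with it, so the targets of $T_n$ are exactly the sources of $T_{n+1}$. A \emph{thread} is an infinite path in $G$ from $q_{\mathrm{in}}$ whose $n$-th arc lies in $T_n$ for every $n$. Every finite path through consecutive sets $T_n$ extends to a thread.

For heavy $l$, the \emph{main thread} $l$ follows track $l$ in every $\Pi_k$, and in every copy of $\Omega$ it follows the track $l'$ given by (S2). It is at $p_l$ at the start of each phase. By (S3), any initial segment of a thread that ends at the start of a copy of $\Omega$ can be continued so as to coincide with a main thread after that copy. We then say that it \emph{merges} into this main thread.

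Let $a$ be a quarter of the least positive entry of $\alpha$. We choose the numbers $M_k$ by induction on $k$, together with some auxiliary threads and their coefficients.
\begin{itemize}
\item If $g_k=w_\alpha(z_k)$ is of the first kind, put $M_k:=\lceil k\beta_k\rceil$.
\item If $g_k=w_l(z_k)$ is of the second kind, let $h_k$ be the number of steps before phase $k$, which depends only on $M_1,\ldots,M_{k-1}$. Put
\[ \varepsilon_k:=\frac{a\,2^{-k}}{1+h_k},\qquad M_k:=\lceil k\beta_k/\varepsilon_k\rceil . \]
Introduce a \emph{helper} thread, with coefficient $\varepsilon_k$, that follows track $l$ in $\Pi_k$ and merges at the end of phase $k$.
\end{itemize}
Once all $M_k$ are fixed, enumerate the pairs consisting of a position $n$ and an arc in $T_n$. For the $j$-th pair, $j\ge1$, introduce a \emph{witness} thread that takes this arc at position $n$ and merges after some number $h_j'\ge1$ of steps. Give it coefficient $a2^{-j}/h_j'$.

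The auxiliary coefficients sum to at most $2a$. Give main thread $l$ the coefficient $\alpha_l$ minus the coefficients of all auxiliary threads that merge into it. All coefficients are then positive and sum to $1$. Because of the witness threads, Proposition~\ref{prop:digit}(2) applies. It yields a run, which is accepting since $\Omega$ occurs infinitely often.

We estimate the value of this run. By the choice of coefficients, the witnesses before they merge and the helpers before their own phases contribute a bounded amount in total. We ignore these contributions. In phase $k$, main thread $l$ and the threads that have already merged into it have total coefficient $\alpha_l-o(1)$. The phase has $O(1)$ steps outside the copies of $z_k$. If $g_k$ is of the first kind, the phase therefore contributes $M_k(g_k+o(1))+O(1)$. If $g_k$ is of the second kind, then by non-negativity every heavy track of $z_k$ has weight zero, and the phase contributes $\varepsilon_kM_kg_k+O(1)$. In both cases the contribution is $k\beta_kg_k+o(k)$.

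The value at the end of phase $k$ is thus $\frac{k^2}{2s}\,v+o(k^2)$. Since the observers are non-decreasing, the same estimate holds throughout phase $k+1$. Hence the run is divergent with limit direction $v$.
\end{proof}

\subsection{Decision Procedure}\label{sec:procedure}

We return to MPTA with arbitrary rates and prove the second main result.

\begin{theorem}\label{thm:balanced}
For every MPTA $\A$ the set $\Bal(\A)$ is semialgebraic, and a formula defining it can be computed. Deciding whether a rational vector lies in $\Bal(\A)$ is PSPACE-complete.

The same statements hold for $\Dom(\A)$ over MPTA in which $\liminf_n c_i(n)/t_n>0$ for all $i$ along every admissible run. In particular they hold for mean-payoff objectives with arbitrary integer rates.
\end{theorem}
\begin{proof}
Replace the observers by the $3d$ non-negative observers $r_i^+,r_i^-,c_i$. We claim that $\gamma\in\Bal(\A)$ if and only if the cone of some scheme contains a vector $v$ with
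\begin{equation}\label{eq:target}
v(c_i)>0,\qquad v(r_i^+)-v(r_i^-)\ge\gamma_i\,v(c_i)\qquad(i=1,\ldots,d).
\end{equation}
Given a balanced run with ratios at least $\gamma$, take a cluster direction along the positions $n$ in~\eqref{eq:balanced}. It satisfies~\eqref{eq:target}, and it lies in the cone of a scheme by Proposition~\ref{prop:necessary}. Conversely, given $v$, Proposition~\ref{prop:sufficient} supplies a divergent run with limit direction $v/\|v\|$. This run is admissible and balanced, and its ratios are at least $\gamma$. This proves the claim.

Conditions (S1)--(S3) and the condition $w_\alpha(z)=\boldsymbol0$ depend on $\alpha$ only through the set $I$ of heavy indices. By the conic form of Carath\'eodory's Theorem, $v$ is a non-negative combination of at most $3d$ generators. Accordingly, let a \emph{certificate} consist of:
\begin{itemize}
\item data $S,\bp,\bq,I$ satisfying (S1)--(S3);
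\item the track weights of relevant cycles $z_1,\ldots,z_s$, where $s\le3d$;
\item for some of those $z_k$ whose tracks in $I$ all have weight zero, an index $l_k$.
\end{itemize}
Put $g_k(\alpha):=w_{l_k}(z_k)$ if $l_k$ is specified, and $g_k(\alpha):=w_\alpha(z_k)$ otherwise. By the claim, $\gamma\in\Bal(\A)$ if and only if, for some certificate, there are real $\alpha,\beta,v$ that satisfy~\eqref{eq:target} and
\begin{equation}\label{eq:system}
\begin{gathered}
\alpha_l>0\ \ (l\in I),\qquad \alpha_l=0\ \ (l\notin I),\qquad \alpha_1+\cdots+\alpha_m=1,\\
\beta_1,\ldots,\beta_s\ge0,\qquad v=\beta_1g_1(\alpha)+\cdots+\beta_sg_s(\alpha).
\end{gathered}
\end{equation}
The certificates form a finite, computable set. So $\Bal(\A)$ is effectively semialgebraic, by quantifier elimination over the reals.

Nodes and arcs of $H$ have descriptions of polynomial length and can be recognised in polynomial time; note that a set $T$ contains at most $2|S|$ arcs. Relevant cycles have at most exponential length, so their track weights have polynomially many bits. A certificate can thus be guessed and checked in polynomial space, by generating paths and cycles one arc at a time. The system~\eqref{eq:target}--\eqref{eq:system} has polynomial size, and the existential theory of the reals is in PSPACE~\cite{Can88}. The upper bound follows by Savitch's Theorem.

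For the lower bound, reachability of a location in a timed automaton is PSPACE-hard~\cite{AD94}. Add an unguarded self-loop at the target location and make it the only accepting edge. Take one objective whose reward and cost both have rate one everywhere, and take $\gamma=1$.

Finally, every observer is $O(t_n)$. Under the hypothesis of the second paragraph of the theorem every admissible run is therefore balanced, and $\Dom(\A)=\Bal(\A)$.
\end{proof}

With a common cost and monotone rewards, an unbalanced run can be repaired by discarding surplus reward.

\begin{theorem}\label{thm:common}
For MPTA whose objectives have a common cost and monotone rewards, $\Dom(\A)$ is effectively semialgebraic and the Ratio Domination Problem is PSPACE-complete.
\end{theorem}
\begin{proof}
Let $c$ be the cost. By duplicating observers we may assume that $c,r_1,\ldots,r_d$ are distinct. Let $U$ be the set of indices of the non-negative rewards. Define $\A'$ to have locations $(\ell,J)$ with $J\subseteq U$. The rates at $(\ell,J)$ are those at $\ell$, except that $r_i$ has rate zero for $i\in J$. The edges of $\A$ leave $J$ unchanged. New non-accepting edges, with no guards or resets, change $J$ arbitrarily. Thus $\A'$ can switch each non-negative reward off and on at any moment. We show that $\Dom(\A)=\Bal(\A')$.

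Erasing the switches from a run of $\A'$ can only increase its ratios, so $\Bal(\A')\subseteq\Dom(\A)$.

Conversely, take an admissible run of $\A$ with ratios at least $\gamma$. Replacing $\gamma_i$ by $\max(\gamma_i,0)$, we may assume that $\gamma_i\ge0$ for $i\in U$. Choose $0=n_0<n_1<\cdots$ such that $c(n_k)\ge k\,(1+r_i(n_{k-1}))$ for all $i\in U$. Between positions $n_{k-1}$ and $n_k$, each such reward gains at least $(\gamma_i-o(1))\,c(n_k)$. Form a run of $\A'$ that switches $r_i$ on at position $n_{k-1}$, and switches it off until $n_k$ as soon as it has gained $\gamma_i\,c(n_k)$. At the positions corresponding to the $n_k$, the new run satisfies $r_i/c\to\gamma_i$ for $i\in U$. For $i\notin U$ the reward is non-positive, and $|r_i|\le(|\gamma_i|+1)\,c$ at almost all of these positions.

So at these positions all observers are $O(c)$, and any cluster direction along them satisfies~\eqref{eq:target}. By Proposition~\ref{prop:necessary} and the claim in the proof of Theorem~\ref{thm:balanced}, we have $\gamma\in\Bal(\A')$.

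Although $\A'$ is exponentially large, it has the same clocks and observers as $\A$, and its locations and edges have short descriptions that can be checked in polynomial time. The procedure of Theorem~\ref{thm:balanced} therefore still runs in polynomial space. The hardness reduction applies unchanged.
\end{proof}

\begin{remark}
The model of~\cite{BBL08} also has non-negative prices on edges, and the aim there is to minimise $\liminf_n y(n)/c(n)$ for two non-negative observers $y,c$. Propositions~\ref{prop:digit}--\ref{prop:sufficient} hold for that model with the same proofs, once the price of an edge is added to the weights of its arcs. They show that a finite number is the value of this $\liminf$ along some run with $c(n)\to\infty$ exactly when it equals $v(y)/v(c)$ for some $v$ in the cone of a scheme with $v(c)>0$. Hence the set of finite values, its infimum, and whether the infimum is attained can all be computed, with no assumption on the automaton.
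\end{remark}

\section{Conclusion}

Over finite runs, Pareto curves of MPTA can always be approximated but cannot in general be computed exactly~\cite{FSSW22,SSW24}. Over infinite runs the dividing line lies elsewhere. On balanced runs, where all observers have a common order of growth, the curve can be computed exactly. The integer variables responsible for undecidability over finite runs are replaced by the real variables $\beta_k$ of~\eqref{eq:system}. When observers may grow at different orders, even coarse approximation is impossible.

The number of objectives in Theorem~\ref{thm:undec} is fixed but large, and we have not tried to minimise it or the number of clocks. Two small cases are not settled by our results: a single ratio whose reward has rates of both signs and whose cost may grow sublinearly, and non-negative rewards with just two distinct costs.

\end{document}
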